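\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\n{\mathfrak n}
\def\cA{\mathcal A}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cW{\mathcal W}
\def\ba{\mathbf a}
\let\al\alpha \let\ga\gamma \let\la\lambda \let\La\Lambda
\let\om\omega \let\ox\otimes \let\phi\varphi \let\Si\Sigma
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\CT}{C.T.}

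\begin{document}

\title{The $\F_p$-Selberg integral of Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Selberg integrals, constant term identities, KZ equations, Kac--Moody algebras, $\F_p$-integrals}
\subjclass[2020]{33C70 (13A35, 17B67, 32G34)}

\begin{abstract}
We prove an $\F_p$-Selberg integral formula for every symmetrizable Kac--Moody algebra. The $\F_p$-hypergeometric integrals attached to a weight subspace of an integrable or parabolic Verma module, taken over explicit $p$-cycles, form a square matrix. Its determinant is, up to sign, an explicit product of factorials over the real and imaginary roots. The same holds for the multiplicity spaces in a tensor product of two integrable modules. For a one-dimensional space this evaluates a single integral. The formulas are reductions of identities over $\Z$, which extend the Morris constant term identity from $\mathfrak{sl}_2$ to all types.
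\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

At integer exponents, Selberg's integral formula \cite{Se} takes the form of the constant term identity of Morris \cite{Mo}:
\begin{multline}\label{morris}
\CT\prod_{1\le a<a'\le k}(t_a-t_{a'})^{2c}\prod_{a=1}^k t_a^{-m}(1-t_a)^b\\
=(-1)^{mk+c\binom k2}\prod_{n=1}^k\frac{(nc)!}{c!}\,
\frac{(b+(n-1)c)!}{(m-(n-1)c)!\,(b-m+(k+n-2)c)!}\,.
\end{multline}
The product on the left is the master function of $\mathfrak{sl}_2$. Schechtman and Varchenko \cite{SV1} attached a master function to every symmetrizable Kac--Moody algebra and solved the Knizhnik--Zamolodchikov (KZ) equations by its integrals. Mukhin and Varchenko \cite{MuV} conjectured, for simple Lie algebras, that such an integral is a product of gamma functions whenever the space of solutions is one-dimensional. Evaluations of this kind were found for $A_2$ in \cite{TV2}, for $A_n$ in \cite{Wa}, and for the vector representations of types $B,C,D$ in \cite{MT}; see the survey \cite{FW}.

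Modulo a prime $p$, the KZ equations are solved by certain coefficients of polynomials, called $\F_p$-integrals \cite{SV2}. Rim\'anyi and Varchenko found that the Mukhin--Varchenko principle survives the reduction in type $A$. They obtained $\F_p$-Selberg integral formulas of type $A_1$ in \cite{RV1} and of type $A_n$ in \cite{RV2}, where the proof for $n>2$ is sketched.

In this paper we prove such formulas in all types, and we drop the assumption of dimension one. Let $V[\mu]$ be a weight subspace of an integrable or parabolic Verma module over a symmetrizable Kac--Moody algebra. Iterated residues of the master function times the weight function define an operator on $V[\mu]$. Theorem \ref{main} evaluates its determinant, and Theorem \ref{mainp} is the resulting $\F_p$-Selberg integral formula. Theorem \ref{two} treats the multiplicity spaces in a tensor product of two integrable modules, which is the setting of \cite{MuV}. As an application, in an explicit range of parameters the $\F_p$-hypergeometric solutions give all solutions of the trigonometric KZ equations modulo $p$ (Theorem \ref{kz}).

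For instance, let $\La$ be a dominant integral weight and $w$ any element of the Weyl group, with $w\La=\La-\sum k_i\al_i$. In the notation of Section \ref{sec3}, the corresponding $(\sum k_i)$-dimensional integral equals
\begin{equation}\label{hook}
\pm\prod_i\frac1{((cd_i)!)^{k_i}}\prod_{\al>0,\ (w\La,\al)<0}
\frac{\big(b(\al)-c(\rho+w\La,\al)\big)!}{\big(b(\al)-c(\rho,\al)\big)!}\,.
\end{equation}

Our cycles in characteristic zero are tori, and we make no claim about the real domains of integration proposed in \cite{MuV}. The overall sign in our formulas can be computed by the recursion in the proof, but we do not give it in closed form.

Several earlier determinant formulas are close to ours. For $\mathfrak{sl}_N$, Markov and Varchenko \cite{MaV} used the dynamical difference equations of \cite{TV1} to compute the determinant of hypergeometric solutions up to a factor periodic in $b$. Felder and Veselov \cite{FV} solved the KZ equations for vector representations of $\mathfrak{gl}_N$ by iterated residues, and computed the determinant up to a constant. For one-dimensional $\F_p$-integrals the determinant was computed in \cite{V2}, and completeness was studied in \cite{VV}. A product of $q$-series over the roots in \eqref{hook} was conjectured in \cite{DKL}.

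The proof does not use the dynamical equations. We find the dependence on $b$ from the torsion of a finite complex of logarithmic forms. The idea that such determinants split into local factors goes back to \cite{V1,LS,An}. The remaining factor depends on the coupling $c$. To find it, we show that the operator shifting $c$ acts on the Bernstein--Gelfand--Gelfand (BGG) resolution, by scalars given by Dyson's formula.

Section \ref{sec2} fixes notation, and Section \ref{sec3} states the results. Section \ref{sec4} describes logarithmic forms. Section \ref{sec5} constructs the shift operators and treats the shifts of $b$. Section \ref{sec6} completes the proofs, and Section \ref{sec7} gives the application to the KZ equations.

\section{Preliminary remarks}\label{sec2}

\subsection{Dyson's formula}
Put $\Delta_n(u)=\prod_{r\ne r'}(1-u_r/u_{r'})$, where $1\le r,r'\le n$. For integers $c\ge0$ we have \cite[Section 8.8]{AAR}
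\begin{equation}\label{dyson}
\CT\Delta_n^{\,c}=(nc)!/(c!)^n .
\end{equation}

\subsection{$\F_p$-Integrals}
Let $F(t_1,\dots,t_k)$ be a polynomial with coefficients in an $\F_p$-vector space, and let $l\in\Z^k_{>0}$. As in \cite{RV2}, the integral $\int_{[l]_p}F\,dt$ is the coefficient of $\prod_a t_a^{l_ap-1}$ in $F$. We extend the integral by linearity to integer combinations of the symbols $[l]_p$, and call these combinations {\it $p$-cycles}.

\subsection{Kac--Moody algebras}\label{km}
Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, and let $d_i$ be positive integers with $d_ia_{ij}=d_ja_{ji}$. Consider the corresponding Kac--Moody algebra over $\Q$, with the invariant form $(\al_i,\al_j)=d_ia_{ij}$ and the Weyl group $\cW$. For a weight $\la$ write $\la_i=(\la,\al_i)/d_i$ and $|\la|^2=(\la,\la)$. Fix $\rho$ with all $\rho_i=1$. For a positive root $\al$ put $d_\al=(\al,\al)/2$ if $\al$ is real, and $d_\al=0$ if $\al$ is imaginary. Let $\n$ be the subalgebra generated by the $f_i$, and let $P(\ga)=\dim U(\n)[-\ga]$.

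Fix a subset $J\subset I$, with Weyl group $\cW_J$ and root lattice $Q_J$. Let $\La$ be a weight with $\La_i\in\Z_{\ge0}$ for $i\in J$. Let
\[
V=U(\n)\Big/\sum_{i\in J}U(\n)f_i^{\La_i+1}
\]
be the parabolic Verma module with highest weight $\La$ and highest vector $v$. It is integrable with respect to the $i$-th $\mathfrak{sl}_2$ for $i\in J$. We use the following known facts, see \cite{K,GL,Ku}.

\begin{enumerate}
\item[(K1)] The algebra $\n$ is defined by the Serre relations. If $J=I$, then $V$ is the irreducible module $L(\La)$.
\item[(K2)] $\dim V[\mu]=\sum_{w\in\cW_J}\sgn(w)\,P(w(\La+\rho)-\mu-\rho)$.
\item[(K3)] For dominant integral $\la$, the module $L(\la)$ has the BGG resolution. Its $j$-th term is the sum of the Verma modules $M(w(\la+\rho)-\rho)\subset M(\la)$ over all $w$ of length $j$. Its differentials are signed sums of inclusions.
\item[(K4)] If $\La,\la,\nu$ are dominant integral, then $H_j(\n,L(\La)\ox L(\la))[\nu]$ is zero for $j>0$, and is the multiplicity space of $L(\nu)$ for $j=0$.
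\end{enumerate}

\section{$\F_p$-Selberg integral of Kac--Moody type}\label{sec3}

\subsection{Master function and weight function}
Let $\beta=\sum k_i\al_i$ with $k_i\in\Z_{\ge0}$, and put $\mu=\La-\beta$, $k=\sum k_i$. Take variables $t_1,\dots,t_k$, of which the first $k_1$ have color $1$, the next $k_2$ have color $2$, and so on. Denote the color of $t_a$ by $\bar a$.

The parameters are $c$, the numbers $m_i=c(\La,\al_i)$, and numbers $b_i$, $i\in I$. Put $b(\sum l_i\al_i)=\sum l_ib_i$. It is convenient to encode $b$ by a weight $\eta$ such that
\begin{equation}\label{eta}
b_i=c(\eta+\rho,\al_i).
\end{equation}
For an ordering $\ba=(a_1,\dots,a_k)$ of $\{1,\dots,k\}$ put $f_\ba=f_{\bar a_1}\cdots f_{\bar a_k}$. The {\it master function} and the $V[\mu]$-valued {\it weight function} of \cite{SV1} are
\begin{align*}
\Phi&=\prod_{a<a'}(t_a-t_{a'})^{c(\al_{\bar a},\al_{\bar a'})}\prod_{a}t_a^{-m_{\bar a}}(1-t_a)^{b_{\bar a}},\\
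W&=\sum_{\ba}\frac{f_\ba v}{(t_{a_1}-t_{a_2})\cdots(t_{a_{k-1}}-t_{a_k})\,t_{a_k}}\,.
\end{align*}
Let $\Res_\ba F$ be the coefficient of $(t_1\cdots t_k)^{-1}$ in the expansion of $F$ in the region $1\gg|t_{a_1}|\gg\dots\gg|t_{a_k}|$. Taking the residues one at a time, we see that for any power series $g$,
\begin{equation}\label{resW}
\Res_\ba(gW)=g(0)\,f_\ba v.
\end{equation}

\subsection{The product of factorials}
Write $[x]=(cx)!=\Gamma(1+cx)$. For weights $\xi,\tau$ put
\begin{equation}\label{phi}
\phi(\xi,\tau)=\prod_{n\al=\xi-\tau}\left(\frac{[nd_\al]}{[(\xi,\al)-\frac n2(\al,\al)]}\right)^{\mult\al}.
\end{equation}
The product is over positive roots $\al$ and integers $n\ge1$, and may be empty. The argument in the denominator equals $(|\xi|^2-|\tau|^2)/2n$. Put
\[
z_V(\tau)=
\begin{cases}
1,&\text{if }\La+\rho-\tau\in Q_J\text{ and }|\tau|^2\ge|\La+\rho|^2,\\[2pt]
\prod_{w\in\cW_J}\phi(w(\La+\rho),\tau)^{\sgn w},&\text{otherwise},
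\end{cases}
\]
\[
C_V(\mu)=\prod_\tau z_V(\tau)^{P(\tau-\mu-\rho)},\qquad Z(\ga)=C_{L(0)}(-\ga).
\]
For the modules $L(\la)$, including $L(0)$, we always take $J=I$. The product $C_V$ is modeled on the determinant formulas for contravariant forms \cite{J,KK}. Finally, define
\begin{align}
K_\mu&=C_V(\mu)\,\prod_i[d_i]^{-k_i\dim V[\mu]}\,\prod_{\ga>0}Z(\ga)^{-\dim V[\mu+\ga]},\label{K}\\
R_\mu&=K_\mu\prod_{\al>0}\prod_{n\ge1}
\left(\frac{[(\eta,\al)+\frac n2(\al,\al)]}{[(\eta-\mu,\al)-\frac n2(\al,\al)]}\right)^{\mult\al\,\cdot\,\dim V[\mu+n\al]}.\label{R}
\end{align}
Here $\ga$ runs over the positive elements of the root lattice. All these products are finite. The factor $K_\mu$ does not depend on $b$, and $R_\mu$ is a rational function of $b$ when $c$ and the $m_i$ are integers. By Lemma \ref{inv} below, $Z$ is $\cW$-invariant. Since $Z(\ga)=1$ unless $\ga>0$, it follows that $Z=1$ for simple Lie algebras.

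\subsection{Main theorem}

\begin{thm}\label{main}
Let $c>0$ and the $m_i$ be integers. Assume that all factorials in $K_\mu$ are factorials of nonnegative integers. Then the rule
\[
S_\mu:\ f_\ba v\ \longmapsto\ \Res_\ba(\Phi W)
\]
defines a linear operator on $V[\mu]$, polynomial in $b$, and
\begin{equation}\label{mainf}
\det S_\mu=\varepsilon\,R_\mu .
\end{equation}
The sign $\varepsilon=\pm1$ does not depend on $b$. It equals $1$ if $c$ and all $m_i$ are even.
\end{thm}

The assumption on $K_\mu$ always holds for $V=L(\La)$. In general it holds if the $m_j$, $j\notin J$, are large enough.

To pass to $\F_p$, let $V_\Z\subset V$ be the lattice spanned by the vectors $f_\ba v$, and put $V_p=V_\Z/pV_\Z$. Let
\[
\Pi=\prod_{a<a',\ (\al_{\bar a},\al_{\bar a'})<0}(t_a-t_{a'})\prod_{a,\ f_{\bar a}v\ne0}t_a .
\]
Then $\Pi W$ is a polynomial with coefficients in $V_\Z$. Expand $1/\Pi=\sum_l n_{\ba,l}\,t^{-l}$ in the region $|t_{a_1}|\gg\dots\gg|t_{a_k}|$. Define the {\it master polynomial} and the $p$-cycles
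\[
\Phi_p=\Pi^p\,\Phi,\qquad \Gamma_\ba=\sum_{l\in\Z^k_{>0}}n_{\ba,l}\,[l]_p\,.
\]
The sum is finite because $\Pi$ is homogeneous, and its coefficients do not depend on $p,b,c$.

We call integers $c>0$, $m_i$, $b_i\ge0$ {\it admissible} if every factor of $\Pi$ has a positive exponent in $\Phi_p$, and every factorial $x!$ occurring in $R_\mu$ satisfies $0\le x<p$. For $c,m$ as in Theorem \ref{main} and large $b$, this holds for all large $p$.

\begin{thm}\label{mainp}
For admissible parameters, the rule $f_\ba v\mapsto\int_{\Gamma_\ba}\Phi_pW\,dt$ defines an invertible linear operator on $V_p[\mu]$. Its determinant equals $\varepsilon R_\mu$ in $\F_p$.
\end{thm}

\begin{proof}
Over $\F_p$ we have $\Pi^{-p}=\sum_l n_{\ba,l}\,t^{-lp}$, and $\Phi_pW$ is a polynomial. Hence
\[
\Res_\ba(\Phi W)=\Res_\ba(\Pi^{-p}\,\Phi_pW)=\int_{\Gamma_\ba}\Phi_pW\,dt .
\]
So the operator is the reduction of $S_\mu$, and the claim follows from Theorem \ref{main}.
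\end{proof}

\begin{example}
Let $V=L(\La)$ and $\mu=w\La$. Then $V[\mu+n\al]\neq0$ only for real $\al$ and $nd_\al\le-(\mu,\al)$, and these spaces are one-dimensional. The product over $n$ in \eqref{R} telescopes, and Lemma \ref{inv} gives $K_\mu=\prod[d_i]^{-k_i}$. This proves \eqref{hook}.
\end{example}

\begin{example}
In type $A_n$ let $J=\{2,\dots,n\}$, $\La_i=0$ for $i\in J$, and $k_1\ge\dots\ge k_n$. Then $\dim V[\mu]=1$. With $k_0=k_{n+1}=0$, the product \eqref{R} simplifies to
\begin{multline*}
\frac{\prod_{r=1}^n\prod_{j=1}^{k_r-k_{r+1}}(jc)!}{(c!)^{k}\prod_{j=1}^{k_1}(m_1-(j-1)c)!}\\
\times\prod_{1\le s\le r\le n}\prod_{j=1}^{k_r-k_{r+1}}
\frac{(b_s+\dots+b_r+(j+s-r-1)c)!}{(b_s+\dots+b_r+(j+s-r+k_s-k_{s-1}-2)c-\delta_{s,1}m_1)!}\,.
\end{multline*}
For $n=1$ this is \eqref{morris}. For $n=2$, let $\ba$ list the variables of color $2$ first. Then $\pm\Gamma_\ba$ is the $p$-cycle $[1,\dots,1;k_1,\dots,k_1]_p$. Putting $m_1=p-a$ and using Wilson's theorem, we recover \cite[Theorem 5.8]{RV2} up to sign.
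\end{example}

\begin{example}
Let $V$ be the basic representation of affine $\mathfrak{sl}_2$, with $\La_0=1$, $\La_1=0$. Let $\beta=2\al_0+2\al_1$ and $c=d_i=1$. Then $S_\mu$ is a $2\times2$ matrix of four-dimensional residues, and
\[
\det S_\mu=\pm\,3\binom{b_0}3\binom{b_1}2\binom{b_0+2b_1-2}3(b_0+b_1-2)^3\,(2b_0+2b_1-5).
\]
The last two factors come from the imaginary roots.
\end{example}

\subsection{Two integrable modules}
Let $\la$ be a dominant integral weight, and put
\begin{equation}\label{special}
\zeta=\la+\rho,\qquad \eta=\mu+\zeta,\qquad N(\ga)=\sum_{w\in\cW}\sgn(w)\dim V[\eta+\ga-w\zeta].
\end{equation}
Define
\begin{multline}\label{R2}
R_{\la,\mu}=\prod_i[d_i]^{-k_iN(0)}\ \prod_\tau z_V(\tau)^{\dim L(\la)[\eta-\tau]}\,z_{L(\la)}(\tau)^{\dim V[\eta-\tau]}\\
\times\prod_{\ga>0}\big(Z(\ga)\,\phi(\eta+\ga,\eta)\big)^{-N(\ga)},
\end{multline}
and let $V_{\la,\mu}$ be the weight $\mu$ subspace of $V/\sum_{i\in I}f_i^{\la_i+1}V$.

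\begin{thm}\label{two}
Let $V=L(\La)$, and let $\nu=\la+\mu$ be dominant, so that $V_{\la,\mu}$ is the multiplicity space of $L(\nu)$ in $L(\La)\ox L(\la)$. Let $c\in\Z_{>0}$ and $b_i=c(\nu+2\rho,\al_i)$. Then $S_\mu$ induces an operator on $V_{\la,\mu}$ with determinant $\pm R_{\la,\mu}$. All factorials occurring in $R_{\la,\mu}$ are factorials of nonnegative integers.
\end{thm}

For these $b_i$, the substitution $t_a\mapsto t_a/(t_a-1)$ turns $\Phi$ into the master function of \cite{MuV}, with exponents $-c(\La,\al_i)$ at $0$ and $-c(\la,\al_i)$ at $1$. The identity reduces modulo $p$ exactly as in Theorem \ref{mainp}, with the image of $V_\Z[\mu]$ as the lattice.

\section{Logarithmic forms}\label{sec4}

From now on the parameters are variables. Let $\cP$ be the vector space with coordinates $e=(c,\ m_j\ (j\notin J),\ b_i\ (i\in I))$, and let $\cP_\Z$ be its lattice of integer points. For $i\in J$ the integers $\La_i$ stay fixed, and $m_i=cd_i\La_i$. The $\n$-module $V$ does not depend on $e$. The exponents of $\Phi=\Phi_e$ are integer linear forms on $\cP$. Put $\nabla=d+\dlog\Phi_e$.

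\subsection{Good forms}
Put $X=\{1,\dots,k\}$ and $s_a=1-t_a$. The {\it weight} of a subset $B\subset X$ is $\sum_{a\in B}\al_{\bar a}$. Let $\cA^\circ(X)$ be the $\Q$-algebra of differential forms generated by $s_a^{\pm1}$, $\dlog s_a$ and $\dlog(t_a-t_{a'})$. Let $\cA(X)$ be obtained by adjoining the forms $\dlog t_a$. The residue of such a form along $t_a=t_{a'}$ or $t_a=0$ is a form of the same kind in $k-1$ variables.

We use the standard description of iterated residues \cite{SV1,FSV,Lo}. Those that merge a set $B$ of variables into one variable correspond to multilinear Lie monomials in the letters of $B$. With the usual signs, they satisfy exactly the relations of the free Lie algebra. Those that send $B$ to $t=0$ correspond in the same way to multilinear elements of the free associative algebra. Merging two variables corresponds to taking a commutator.

A form is {\it skew} if the color-preserving permutations act on it by the sign. A skew form has no pole along $t_a=t_{a'}$ if $\bar a=\bar a'$. A {\it wheel} is a set $B$ of variables of one of two kinds:
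\begin{itemize}
\item $n=1-a_{ij}$ variables $t_{a_r}$ of color $i$ and one variable $t_{a_0}$ of color $j\ne i$, in which case we put $u_r=t_{a_r}-t_{a_0}$;
\item $n=\La_i+1$ variables $t_{a_r}$ of color $i\in J$, in which case we put $u_r=t_{a_r}$.
\end{itemize}
In both cases, near a generic point of $u=0$,
\begin{equation}\label{local}
\dlog\Phi=cd_i\dlog\Delta_n(u)+(\text{a regular form}).
\end{equation}
Put $\res_B=\Res_{u_1=0}\cdots\Res_{u_n=0}$. A skew form is {\it good} if $\res_B$ kills it for every wheel $B$. These conditions express the defining relations of $\n$ and $V$; compare \cite{SF,Lo}.

\begin{lem}\label{good}
The differential $\nabla$ preserves good forms. The skew-symmetrized product of good forms in $\cA^\circ(B)$ and $\cA(X\setminus B)$ is good.
\end{lem}

\begin{proof}
Wheel residues commute, up to sign, with $d$ and with multiplication by regular forms. By \eqref{local} it remains to consider $\dlog\Delta_n\wedge\om$ for skew $\om$. Only the part of $\om$ that is homogeneous of degree $0$ in $u$ contributes to the residue. This part is a combination of $\Omega=\bigwedge_r\dlog u_r$ and of its contraction $\varpi$ with $\sum u_r\partial/\partial u_r$, since these span the skew part of the exterior algebra on the $\dlog u_r$. Both are killed by $\dlog\Delta_n$, because $\Delta_n$ has degree $0$.

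A product has no poles that join its two factors, and no poles at $t_a=0$ for $a\in B$. So only the wheels contained in one factor can contribute, and they contribute zero.
\end{proof}

\subsection{Counting forms}
For $B\subset X$, substitute $rs_a$ for $s_a$, $a\in B$, where $r$ is a constant. Let $\ord_B\om$ be the order of the result at $r=0$, and let $\deg_B\om$ be its degree at $r=\infty$. If $B$ has weight $\ga$, the order and the degree of $\Phi$ are
\begin{equation}\label{xy}
x(\ga)=c(\eta,\ga)+\tfrac c2(\ga,\ga),\qquad y(\ga)=c(\eta-\mu,\ga)-\tfrac c2(\ga,\ga).
\end{equation}
Both linear forms restrict to $b(\ga)$ on the subspace $c=m=0$.

Consider partitions $X=X_0\sqcup X_1\sqcup\dots\sqcup X_l$ with nonempty $X_1,\dots,X_l$, and the iterated residues that send $X_0$ to $t=0$ and merge each of the other blocks. For $\om\ne0$, take the least $l$ for which one of these residues is nonzero, and call the residues with this $l$ {\it leading}. They have no further residues, so they are Laurent polynomial forms in $l$ variables $s$. The exponent of the $h$-th variable lies between $\ord_{X_h}\om$ and $\deg_{X_h}\om$, where $\dlog s$ has exponent $0$.

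\begin{lem}\label{A}
Let $A$ be the space of good forms with $\ord_B>0\ge\deg_B$ for all $B\neq\emptyset$. Then $\psi\mapsto\psi(W)\,dt$ is an isomorphism $V[\mu]^*\to A$.
\end{lem}

\begin{proof}
The inequalities force $l=0$. So a form satisfying them is determined by its full residues at $t=0$. For a good form these residues give a functional on the words of weight $\beta$, which factors through $V[\mu]$ by (K1).

Conversely, each term of $W\,dt$ is a product of logarithmic differentials and satisfies the inequalities. A wheel residue of $W\,dt$ satisfies them too. Its full residues vanish by \eqref{resW} and the relations of $V$, so it is zero. Thus $W\,dt$ is good, and by \eqref{resW} the two maps are inverse.
\end{proof}

Let $q\in\Z^I$ be either $0$ or the $i$-th unit vector $\delta_i$. Put $q(B)=\sum_{a\in B}q_{\bar a}$, and define $q(\al)$ by linearity. Let $E$ be the space of good forms with $\ord_B\ge0$ and $\deg_B\le q(B)$ for all $B$. Let $H_\beta=E\cap\cA^\circ(X)$. Denote by $H^j_\beta$ its part that is homogeneous of degree $j$ in $s$, and by $H^{j,r}_\beta\subset H_\beta^j$ the subspace of $(k-r)$-forms.

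\begin{lem}\label{H}
We have
\begin{equation}\label{char}
\sum_{\beta,j,r}\dim H^{j,r}_\beta\ \mathsf x^\beta \mathsf z^j\mathsf y^r=\prod_{\al>0}\prod_{l=0}^{q(\al)}\left(\frac{1+\mathsf y\,\mathsf x^\al \mathsf z^l}{1-\mathsf x^\al \mathsf z^l}\right)^{\mult\al}.
\end{equation}
\end{lem}

\begin{proof}
Filter $H_\beta$ by the number of blocks of the leading residues. Here $X_0=\emptyset$. By skewness and (K1), the residues in a block of weight $\al$ define a functional on $\n[-\al]$. So the block contributes an element of
\[
\n[-\al]^*\ox\langle s^l\dlog s,\ s^l\ :\ 0\le l\le q(\al)\rangle .
\]
Skewness under permutations of blocks makes the generators $s^l\dlog s$ even and the generators $s^l$ odd. Hence the associated graded space embeds in the free supercommutative algebra with the character \eqref{char}.

It remains to lift the generators. For $\psi\in\n[-\al]^*$, let $\om_\psi$ be the form of top degree in the algebra generated by the $\dlog(t_a-t_{a'})$ of the block whose iterated residues are given by $\psi$. It is good, since the iterated residues of its wheel residues are values of $\psi$ on the Serre ideal. Let $g_l$ be the $l$-th elementary symmetric polynomial in the $s_a$ with $q_{\bar a}=1$. Then $g_l\,\om_\psi\wedge\dlog\prod s_a$ and $g_l\,\om_\psi$ lie in $H_\al$ and lift nonzero multiples of the generators. By Lemma \ref{good}, their skew-symmetrized products lift all monomials.
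\end{proof}

\section{Difference equations}\label{sec5}

\subsection{Shift operators}
Let $U$ be the complement to the hyperplanes $t_a=0$, $t_a=1$, $t_a=t_{a'}$. Let $Y=\overline M_{0,k+3}$ be its compactification, with boundary $D$. The components of $D$ correspond to subsets of variables that collide with each other or with one of the points $0,1,\infty$. Let $D^1$ be the sum of the components where variables collide with $1$. Let $\tilde A$ be the span of the $k!$ forms $dt/((t_{a_1}-t_{a_2})\cdots t_{a_k})$. By Lemma \ref{A}, the good forms in $\tilde A$ are exactly the elements of $A$.

\begin{lem}\label{van}
The space $H^j(Y,\Omega^r(\log D)(-D^1))$ equals $\tilde A$ for $(r,j)=(k,0)$, and is zero otherwise.
\end{lem}

\begin{proof}
Let $\pi:Y\to Y_-$ forget $t_k$. This is the universal curve with $k+2$ sections. The sheaf $\Omega^1(\log D)$ is an extension of the relative logarithmic canonical bundle $L$ by $\pi^*\Omega^1(\log D_-)$. We have $D^1=\pi^*D^1_-+T$, where $T$ is the section given by the point $1$. The fibers have genus $0$, so $R\pi_*\cO(-T)=0$. Residues at the other $k+1$ sections identify $R\pi_*L(-T)$ with the trivial bundle of rank $k$. Thus the space for $(k,r,j)$ is the sum of $k$ copies of the space for $(k-1,r-1,j)$. By induction it is nonzero only for $(r,j)=(k,0)$. There it has dimension $k!$ and contains $\tilde A$.
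\end{proof}

Fix $e'\in\cP_\Z$, so that $\Phi_{e'}$ is a rational function. Every symbol $[x]$ of Section \ref{sec3} has the form $\Gamma(1+\ell(e))$ with an integer linear form $\ell$. Define the rational function
\[
\{x\}=\Gamma(1+\ell(e+e'))/\Gamma(1+\ell(e)).
\]
A hat over a product of symbols $[x]$ means that each $[x]$ is replaced by $\{x\}$. Thus $\hat R_\mu=R_\mu(e+e')/R_\mu(e)$. If $x$ is a positive integer and $c'$ is the first coordinate of $e'$, then
\begin{equation}\label{refl}
\{x\}\{-x\}=(-1)^{c'x}(c+c')/c .
\end{equation}

\begin{thm}\label{shift}
There is a unique operator $\Si_\mu(e;e')$ on $V[\mu]$, rational in $e$, such that the form $(\Phi_{e'}W-\Si_\mu W)\,dt$ is $\nabla$-exact on $U$. It satisfies
\begin{equation}\label{cocycle}
\Si_\mu(e;e'+e'')=\Si_\mu(e+e';e'')\,\Si_\mu(e;e'),
\end{equation}
and has the following properties.
\begin{enumerate}
\item[(i)] It is regular at the generic point of the subspace $c=m=0$, and there
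\[
\Si_\mu(e;e')f_\ba v=\Res_\ba(\Phi_{e+e'}W).
\]
It is regular at $e=0$ if $\Phi_{e'}$ has no poles along $D^1$.
\item[(ii)] It is regular and invertible at the generic point of every rational linear subspace $\cP'\subset\cP$ that contains $e'$.
\item[(iii)] Suppose that $c$ is not identically zero on such a subspace, and that $(\eta-\mu)_i$ is a constant $n\in\Z_{>0}$ on it. Then, as maps $V[\mu+n\al_i]\to V[\mu]$ over $\cP'$,
\begin{equation}\label{inter}
\Si_\mu\,f_i^n=\pm\frac{\{nd_i\}}{\{d_i\}^n}\,f_i^n\,\Si_{\mu+n\al_i}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
{\it Reduction of poles.} For a component $F$ of $D$, let the linear form $\ell_F(e)$ be the order of $\Phi_e$ along $F$. For a divisor $G$ supported on $D$, put $\cK(G)=(\Omega^\bullet(\log D)(G),\nabla)$. If $F$ has multiplicity $j$ in $G$, then the inclusion $\cK(G-F)\subset\cK(G)$ is a quasi-isomorphism once $\ell_F-j$ is inverted \cite{D,ESV}. By Lemma \ref{van}, the hypercohomology of $\cK(-D^1)$ is $\tilde A$, placed in degree $k$, over any ring of coefficients.

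For $F\subset D^1$ the form $\ell_F$ is one of the nonzero forms $x(\ga)$. Hence over $\Q(\cP)$ all the inclusions above $\cK(-D^1)$ are quasi-isomorphisms, and $H^k(U,\nabla)=\tilde A$. So there is a unique operator $\sigma$ on $\tilde A$ such that $\Phi_{e'}\om-\sigma\om$ is exact. It commutes with the color-preserving permutations.

Let $G$ be the polar divisor of $\Phi_{e'}$ minus $D^1$. The forms $\Phi_{e'}\om$ and $\sigma\om$ have the same class already in $\mathbb H^k(\cK(G))$, and for this we need to invert only some of the factors
\begin{equation}\label{den}
\ell_F-j,\qquad\text{where }\ell_F(e')<0,\quad j\ge0,\quad\text{and } j>0\text{ unless }F\subset D^1 .
\end{equation}
These factors are nonzero at the points listed in (i) and (ii). The whole construction applies to any product of powers of $t_a$, $1-t_a$, $t_a-t_{a'}$ whose exponents are integer linear forms.

{\it Residues.} Let $F$ be the component given by a wheel, and let $\cP'=\cP$. Alternatively, let $\cP'$ be as in (iii), and let $F$ be the component where $n$ variables $t_{a_r}$ of color $i$ go to $\infty$; in this case put $u_r=1/t_{a_r}$. By \eqref{local} and \eqref{xy}, the form $\ell_F$ vanishes on $\cP'$. We have $F=\overline M_{0,n+2}\times Y'$, where $Y'$ is the space $Y$ for the remaining variables. The restriction of $\Phi$ to $F$ is $\pm\Delta_n(u)^{cd_i}\Phi'$, where $\Phi'$ is a product of powers on $Y'$. Let $\tilde A'$ and $\sigma'$ be the space and the operator attached to $\Phi'$.

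Since $\ell_F=0$, the component $F$ does not occur in $G$, and the residue along $F$ is a morphism from $\cK(G)$ to the exterior product of the corresponding complexes on the two factors. It takes a skew form $\om\in\tilde A$ to $\varpi\ox\res\om$. Here $\varpi$ is as in the proof of Lemma \ref{good}, and $\res\om=\pm\Res_{u_1=0}\cdots\Res_{u_n=0}\om\in\tilde A'$. The hypercohomology of the second factor is $\tilde A'$. So the K\"unneth formula gives
\[
[\varpi]\ox\res(\sigma\om)=\pm[\Delta_n^{c'd_i}\varpi]\ox\sigma'(\res\om),
\]
where the brackets denote classes on $M_{0,n+2}$ for the differential $d+cd_i\dlog\Delta_n$.

Specialize this identity at points of $\cP'$ where $c$ is a large integer; such points are Zariski dense. Multiply the first factor by $\Delta_n^{cd_i}$ and take the constant term. This kills exact forms, and \eqref{dyson} gives
\begin{equation}\label{ressig}
\res(\sigma\om)=\pm\frac{\{nd_i\}}{\{d_i\}^n}\,\sigma'(\res\om).
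\end{equation}

{\it Conclusion.} For wheels, \eqref{ressig} shows that $\sigma$ preserves $A=V[\mu]^*$. Let $\Si_\mu$ be the transposed operator. Uniqueness gives \eqref{cocycle}. The regularity statements follow from \eqref{den}, and the inverse in (ii) is $\Si_\mu(e+e';-e')$.

If $c=m=0$, then $\Phi_e$ is a power series with constant term $1$. Multiply the defining relation by $\Phi_e$ and apply $\Res_\ba$. This kills derivatives, so \eqref{resW} gives the formula in (i).

In (iii) we may assume $n\le k_i$, as otherwise $V[\mu+n\al_i]=0$. Then $\Phi'$ is the master function of weight $\mu+n\al_i$ with the same parameters. The residue of $W\,dt$ at $t_a=\infty$ comes only from the terms with $a_1=a$. Hence $\res(W\,dt)$ is $\pm f_i^n$ times the form $W\,dt$ of weight $\mu+n\al_i$, and \eqref{ressig} becomes \eqref{inter}.
\end{proof}

We shall deduce Theorems \ref{main} and \ref{two} from the following statement.

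\begin{thm}\label{det}
We have $\det\Si_\mu(e;e')=\varepsilon(e')\hat R_\mu$, where $\varepsilon:\cP_\Z\to\{\pm1\}$ is a character that is trivial on the shifts of $b$.
\end{thm}

\begin{rem}
Over $\mathbb C$, this says that a determinant of integrals of $\Phi_eW\,dt$ over twisted cycles satisfies, up to sign, the same difference equations as the gamma product $R_\mu$ in all the parameters, including $c$.
\end{rem}

\subsection{Shifts of $b$}

\begin{lem}\label{bshift}
Let $e'=\delta_i$ be the shift $b_i\mapsto b_i+1$. Then $\det\Si_\mu=\hat R_\mu$. The denominators of $\Si_\mu^{-1}$ are products of factors $x(\ga)+j$ with $j\ge0$, $\ga>0$ and $V[\mu+\ga]\ne0$.
\end{lem}

\begin{proof}
We work over the ring $\Q[\cP]$ and write $\doteq$ for equality up to $\Q^\times$. The order of a finitely generated torsion module is the product of the irreducible polynomials, each raised to the length of the corresponding localization. For a finite complex $C$ with torsion cohomology, let $\tor C$ be the alternating product of the orders of its cohomology modules, with exponent $+1$ in the degree of top forms. It is multiplicative in short exact sequences. Let $q$ be $0$ or $\delta_i$.

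{\it Step 1: a filtration.} By Lemma \ref{good}, $E$ is a complex under $\nabla$. The inversion $s_a\mapsto1/s_a$ preserves good forms. It takes $A$ to the space $A'=A'_\beta$ of good forms with $\ord_B\ge0>\deg_B$ for all $B\ne\emptyset$. By Lemma \ref{A}, this space consists of top forms and has dimension $\dim V[\mu]$. For $j\ge0$ and $0\le h\le k$, define the subcomplex
\[
E_{j,h}=\{\om\in E:\ \deg_B\om\le j\text{ for all }B,\ \text{ and }\deg_B\om<j\text{ if }|B|>h\}.
\]
Then $E_{0,0}=A'$ and $E_{j+1,0}=E_{j,k}$. We claim that for $h\ge1$,
\begin{equation}\label{gr}
E_{j,h}/E_{j,h-1}\cong\bigoplus_{\ga}H^j_\ga\ox A'_{\beta-\ga},
\end{equation}
where $0<\ga\le\beta$ runs over the elements of height $h$.

Choose a set $B$ of each weight $\ga$. For $\om\in E_{j,h}$, let $\om_B\in\cA^\circ(B)\ox\cA(X\setminus B)$ be the coefficient of $r^j$ in the expansion at $r=\infty$. The expansion commutes with residues inside $B$ and inside $X\setminus B$, so $\om_B$ is good in each factor.

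Let $B'$ be another subset. If $B'\subset B$ or $B'\supset B$, scale it by $r'\to\infty$. If $B'\cap B=\emptyset$, scale it by $r'\to0$. In each case $\om$ has a joint Laurent expansion in the two parameters. So $\deg_{B'}\om_B\le\deg_{B'}\om$ in the first two cases, and $\ord_{B'}\om_B\ge\ord_{B'}\om$ in the third. The first factor of $\om_B$ is homogeneous of degree $j$, and for $B'\subset B$ it satisfies $\deg_{B'}\le q(B')$ and $\ord_{B'}=j-\deg_{B\setminus B'}\ge0$. For nonempty $B'\subset X\setminus B$, the second factor satisfies $\ord_{B'}\ge0$ and $\deg_{B'}=\deg_{B\cup B'}-j<0$. Hence $\om_B\in H^j_\ga\ox A'_{\beta-\ga}$.

The kernel of $\om\mapsto(\om_B)$ is $E_{j,h-1}$. A product of forms in $H^j_\ga$ and $A'_{\beta-\ga}$ has $\deg_{B'}\le j$, with strict inequality unless $B'\subset B$. So its skew-symmetrization lies in $E_{j,h}$ and maps to a nonzero multiple of that product. This proves \eqref{gr}.

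The differential on \eqref{gr} acts on the first factor only, because the second consists of top forms. It is $\nabla_B=d+\dlog\Phi_B$, where $\Phi_B$ is the leading part of $\Phi$ in the variables of $B$. This function is homogeneous of degree $y(\ga)$.

{\it Step 2: local torsion.} Let $\iota$ be the contraction with $\sum_{a\in B}s_a\partial/\partial s_a$. It acts on $H^j_\ga$, and Cartan's formula gives
\[
\nabla_B\iota+\iota\nabla_B=y(\ga)+j .
\]
The complex $(H^j_\ga,\iota)$ is exact, since multiplication by $h^{-1}\dlog\prod s_a$ is a homotopy. Let $H'=\ker\iota$. The subcomplex $H'\oplus\nabla_BH'$ is contractible, and $\iota$ identifies the quotient by it with $H'/(y(\ga)+j)H'$. So $\tor H^j_\ga$ is a power of $y(\ga)+j$ whose exponent is the Euler characteristic of $H'$.

The Poincar\'e polynomial of $H_\ga^j$ in $\mathsf y$ is $1+\mathsf y$ times that of $H^j_\ga/H'$. Therefore this exponent is the derivative of the Poincar\'e polynomial at $\mathsf y=-1$. The derivative of \eqref{char} at $\mathsf y=-1$ is
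\[
\sum_{\al>0}\ \sum_{l=0}^{q(\al)}\ \sum_{n\ge1}\mult\al\cdot\mathsf x^{n\al}\mathsf z^{nl}.
\]
Put $M_{\al,n}=\mult\al\cdot\dim V[\mu+n\al]$. Then \eqref{gr} gives the first of the formulas
\[
\tor(E/A')\doteq\prod_{\al,n}\prod_{l=0}^{q(\al)}\Big(\frac{y(n\al)}n+l\Big)^{M_{\al,n}},\qquad
\tor(E/s^qA)\doteq\prod_{\al,n}\prod_{l=0}^{q(\al)}\Big(\frac{x(n\al)}n+l\Big)^{M_{\al,n}},
\]
where $s^q=\prod_a s_a^{q_{\bar a}}$. To get the second, apply the inversion followed by multiplication by $s^q$. This map preserves $E$ and takes $A'$ to $s^qA$. It replaces $\Phi$ by a master function with other exponents $b$, for which $y(\ga)$ becomes $-x(\ga)-q(\ga)$.

{\it Step 3: comparison.} Both quotients have torsion cohomology. So $A'$ and $s^qA$ are free submodules of full rank in $H^k(E)$, and in lower degrees both quotients have the same cohomology as $E$. Hence the matrix $T_q$ expressing a basis of $s^qA$ in terms of a basis of $A'$ satisfies $\det T_q\doteq\tor(E/s^qA)/\tor(E/A')$. Since $\Si_\mu=T_{\delta_i}T_0^{-1}$, we obtain
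\[
\det\Si_\mu\doteq\prod_{\al,n}\prod_{l=1}^{\delta_i(\al)}\left(\frac{x(n\al)/n+l}{y(n\al)/n+l}\right)^{M_{\al,n}}=\hat R_\mu .
\]
At $c=m=0$ we have $\hat R_\mu=1$, and $\Si_\mu$ is the identity by Theorem \ref{shift}(i) and \eqref{resW}. So the constant is $1$.

Finally, let $q=\delta_i$. We have $A\subset E$. By Steps 1 and 2, the complex $E/s^qA$ becomes exact after inverting the factors $x(\ga)+j$ with $0\le j\le q(\ga)$ and $V[\mu+\ga]\ne0$. This proves the last claim.
\end{proof}

\section{Proofs of the main theorems}\label{sec6}

\subsection{Identities for the product of factorials}
Formulas \eqref{K} and \eqref{R} make sense whenever $\La-\mu$ is in the root lattice, and they give $1$ unless $\mu<\La$. In terms of \eqref{phi},
\begin{equation}\label{Rphi}
R_\mu=K_\mu\prod_{\ga>0}\left(\frac{\phi(\eta-\mu,\eta-\mu-\ga)}{\phi(\eta+\ga,\eta)}\right)^{\dim V[\mu+\ga]}.
\end{equation}
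In this section $s_i$ and $s_\al$ denote reflections.

\begin{lem}\label{inv}
The function $C_V$ is $\cW_J$-invariant. Hence $Z$ is $\cW$-invariant, and the product $K_\mu\prod_i[d_i]^{k_i\dim V[\mu]}$ is a $\cW_J$-invariant function of $\mu$.
\end{lem}

\begin{proof}
Let $i\in J$. The factors of $z_V(\tau)$ are indexed by the triples $(w,\al,n)$ with $\tau=w(\La+\rho)-n\al$. If $\al\neq\al_i$, then the triple $(s_iw,s_i\al,n)$ contributes the inverse factor to $z_V(s_i\tau)$. If $\al=\al_i$, then $0<n<a$ for $a=(w(\La+\rho))_i$, and the triple $(w,\al_i,a-n)$ contributes the inverse factor to $z_V(s_i\tau)$.

So the formal series $\sum_\tau\log z_V(\tau)\,e^\tau$ is anti-invariant under $s_i$. Its support is bounded above, so its $\al_i$-strings are finite. It is therefore divisible by $e^\rho-e^{\rho-\al_i}$, with an invariant quotient. Dividing further by the invariant product $\prod_{\al>0,\,\al\ne\al_i}(1-e^{-\al})^{\mult\al}$, we get $\sum_\mu\log C_V(\mu)\,e^\mu$.
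\end{proof}

Let $\la$ be dominant integral, and assume that $(\la+\mu)_i\ge0$ for $i\in J$. By \eqref{eta}, the condition $\eta=\mu+\zeta$ of \eqref{special} expresses $b$ as an integer linear function of $c,m$. It defines a subspace $\cP'\subset\cP$. In the next two lemmas $e$ and $e'$ lie in $\cP'$. For $w\in\cW$ write $\zeta-w\zeta=\sum l_i\al_i$, and put
\[
\mu_w=\eta-w\zeta,\qquad
\kappa_w=\prod_i\{d_i\}^{-l_i}\prod_{\al>0,\ (w\zeta,\al)<0}\{-(w\zeta,\al)\}.
\]
We have $\mu_1=\mu$, and $\mu_w>\mu$ for $w\ne1$. Only finitely many $\mu_w$ satisfy $\mu_w\le\La$.

\begin{lem}\label{comb}
We have $\prod_{w\in\cW}\big(\kappa_w^{\dim V[\mu_w]}\hat R_{\mu_w}\big)^{\sgn w}=\pm\hat R_{\la,\mu}$. If $\la=0$ and $\mu\ne\La$, then $R_{\la,\mu}=1$.
\end{lem}

\begin{proof}
Use \eqref{K} and \eqref{Rphi}. The explicit powers of $\{d_i\}$ have the total exponent $-k_iN(0)$. The factors $\hat Z(\ga)$ and $\hat\phi(\eta+\ga,\eta)$ have the exponent $-N(\ga)$. By (K2) for $L(\la)$, the factors $\hat C_V(\mu_w)$ give $\prod_\tau\hat z_V(\tau)^{\dim L(\la)[\eta-\tau]}$.

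What remains is the product over $\tau$ of the expressions
\[
\prod_{w}\hat\phi(w\zeta,\tau)^{\sgn w}\prod_{w:\ w\zeta=\tau}\ \ \prod_{\al>0,\ (\tau,\al)<0}\{-(\tau,\al)\}^{\sgn w},
\]
each raised to the power $\dim V[\eta-\tau]$. If $|\tau|^2<|\zeta|^2$, this expression is $\hat z_{L(\la)}(\tau)$. Otherwise we must show that it is $\pm1$.

Let $\tau=w\zeta-n\al$ with $|\tau|^2\ge|\zeta|^2$. Then $\al$ is real, because a positive imaginary root has $(w\zeta,\al)>0\ge(\al,\al)$. Put $a=(w\zeta,\al)/d_\al$, so that $a\le n$. The triple $(w,\al,n)$ contributes $(\{nd_\al\}/\{(a-n)d_\al\})^{\sgn w}$. If $a=n$, then $\tau=s_\al w\zeta$, and this cancels the factor $\{-(\tau,\al)\}$ of the second product. Every factor of the second product is cancelled in this way. If $a<n$, pair the triple with $(s_\al w,\al,n-a)$. By \eqref{refl}, the pair contributes $\pm1$.

Now let $\la=0$ and $\mu\ne\La$. By (K2) for $V$ and for $L(0)$, we have $N(\ga)=\sgn w$ if $\eta+\ga=w(\La+\rho)$ with $w\in\cW_J$, and $N(\ga)=0$ otherwise. Since $\eta_i>0$ for $i\in J$, we get $N(0)=0$. If $\beta\in Q_J$, then $|\La+\rho|^2-|\eta|^2=(\beta,\La+\rho+\eta)>0$. So in all cases $z_V(\eta)=\prod_\ga\phi(\eta+\ga,\eta)^{N(\ga)}$. The exponent of $z_{L(0)}(\tau)$ in $\prod_\ga Z(\ga)^{N(\ga)}$ is
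\[
\sum_\ga N(\ga)P(\tau+\ga-\rho)=\dim V[\eta-\tau].
\]
Thus all factors in \eqref{R2} cancel.
\end{proof}

\subsection{The BGG resolution}

\begin{lem}\label{bgg}
On $\cP'$ the operator $\Si_\mu$ induces an operator on $V_{\la,\mu}$ with determinant
\[
\pm\prod_{w\in\cW}\big(\kappa_w^{\dim V[\mu_w]}\det\Si_{\mu_w}\big)^{\sgn w}.
\]
\end{lem}

\begin{proof}
We first construct an exact complex. It depends only on the spaces $V[\mu']$, $\mu'\ge\mu$, and on the operators $f_i$ between them. These do not change if we replace the $\La_j$, $j\notin J$, by large integers and $V$ by $L(\La)$. So in this paragraph we may assume that $V$ is integrable and $\nu=\la+\mu$ is dominant. Tensor the resolution (K3) with $V$, and take the $\n$-coinvariants of weight $\nu$. By (K4) we get an exact complex
\begin{equation}\label{complex}
\dots\to\bigoplus_{l(w)=2}V[\mu_w]\to\bigoplus_{l(w)=1}V[\mu_w]\to V[\mu]\to V_{\la,\mu}\to0 .
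\end{equation}
Let $w=s_{i_l}\cdots s_{i_1}$ be a reduced word, and put $n_r=(s_{i_{r-1}}\cdots s_{i_1}\zeta)_{i_r}>0$. The inclusion of Verma modules induces, up to sign, the map
\[
g_w=f_{i_1}^{n_1}\cdots f_{i_l}^{n_l}:\ V[\mu_w]\to V[\mu].
\]
Each factor $f_i^n$ is applied to a space of $\mathfrak{sl}_2$-weight $\eta_i+n\ge n$, so $g_w$ is injective. Thus the $V[\mu_w]$ may be regarded as subspaces of $V[\mu]$, and the differentials between them in \eqref{complex} are signed sums of inclusions.

The numbers $n_rd_{i_r}$ are the numbers $-(w\zeta,\al)$ occurring in $\kappa_w$. Applying \eqref{inter} $l$ times, we get $\Si_\mu\,g_w=\pm\kappa_w\,g_w\,\Si_{\mu_w}$. So $\Si_\mu$ preserves all these subspaces and acts on \eqref{complex} by an automorphism. The alternating product of its determinants on the terms is $1$.
\end{proof}

\subsection{Proof of Theorem \ref{det}}
Put $r(e;e')=\det\Si_\mu/\hat R_\mu$. This function satisfies the relation \eqref{cocycle}, and $r(e;\delta_i)=1$ by Lemma \ref{bshift}. Hence $r(e;e')$ does not change if $e$ or $e'$ is shifted by $\delta_i$. Being rational in $e$, it does not depend on the $b$-coordinates of $e$ and $e'$.

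It therefore suffices to prove that $r=\pm1$ for $e,e'$ in one subspace $\cP'$ on which $b$ is an integer linear function of $c,m$. We may restrict to such a subspace by Theorem \ref{shift}(ii). Then $r$ is constant in $e$, and by \eqref{cocycle} it is a character in $e'$.

We use induction on $k$, including the cases with $V[\mu]=0$. For $k=0$ we have $r=1$. Let $k>0$.

{\it Case 1: $\mu_i\ge0$ for all $i\in J$.} Take $\la=0$ in Lemmas \ref{comb} and \ref{bgg}. Then $V_{0,\mu}=0$, so the products in both lemmas equal $\pm1$. By induction their factors with $w\ne1$ agree up to sign. Hence so do the factors with $w=1$.

{\it Case 2: $\mu_i=-n<0$ for some $i\in J$.} Let $\cP'$ be the subspace $\eta=0$. The map $f_i^n:V[s_i\mu]\to V[\mu]$ is an isomorphism. By \eqref{inter} and induction, it is enough to show that
\begin{equation}\label{case2}
\hat R_\mu/\hat R_{s_i\mu}=\pm\big(\{nd_i\}/\{d_i\}^n\big)^{\dim V[\mu]}.
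\end{equation}
Lemma \ref{inv} gives $\hat K_\mu/\hat K_{s_i\mu}=\{d_i\}^{-n\dim V[\mu]}$. For $\al\ne\al_i$, the factors of \eqref{R} for $(\mu,\al)$ and for $(s_i\mu,s_i\al)$ coincide. Put $h_j=\dim V[\mu+j\al_i]$, so that $h_j=h_{n-j}$. The root $\al_i$ contributes
\[
\prod_{j=1}^{n}\left(\frac{\{jd_i\}}{\{(n-j)d_i\}}\right)^{h_j}\ 
\prod_{j>n}\left(\frac{\{jd_i\}\{-jd_i\}}{\{(j-n)d_i\}\{(n-j)d_i\}}\right)^{h_j}.
\]
The first product equals $\{nd_i\}^{\dim V[\mu]}$, and the second equals $\pm1$ by \eqref{refl}. This proves \eqref{case2} and the theorem. \qed

\subsection{Proof of Theorem \ref{main}}
Take $e=(0,0,b)$ and $e'=(c,m,0)$. By Theorem \ref{shift}(i), the operator $S_\mu$ is well defined and equals $\Si_\mu(e;e')$. It is polynomial in $b$ by its definition. At this point $e$, each symbol $\{x\}$ in $\hat K_\mu$ becomes the factorial $(cx)!$. In each fraction of \eqref{R}, the two denominators $\Gamma(1+b(\al))$ cancel. So $\hat R_\mu$ becomes $R_\mu$, and Theorem \ref{det} gives \eqref{mainf}. \qed

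\subsection{Proof of Theorem \ref{two}}
We first show that
\begin{equation}\label{pos}
|\eta+\ga|^2>|\eta|^2\qquad\text{if }\ga>0\text{ and }V[\eta+\ga-w\zeta]\ne0\text{ for some }w\in\cW .
\end{equation}
All $\cW$-conjugates of $\eta+\ga$ are at most $\La+\zeta$. So $\eta+\ga$ has a dominant conjugate $\xi\ge\eta+\ga$. Since all $\eta_i$ are positive, $|\xi|^2-|\eta|^2=(\xi-\eta,\xi+\eta)>0$. This proves \eqref{pos}, and with it the last claim of the theorem.

Now $\cP'$ is the line spanned by $e'=(c,b)$. By Theorem \ref{det} and Lemmas \ref{comb} and \ref{bgg}, on this line $\Si_\mu(e;e')$ acts on $V_{\la,\mu}$ with determinant $\pm\hat R_{\la,\mu}$. This determinant tends to $\pm R_{\la,\mu}$ as $e\to0$. Along the subspace $c=0$, the operator $\Si_\mu(e;e')$ tends to $S_\mu$ by Theorem \ref{shift}(i). So it remains to check that $\Si_\mu(e;e')$ is regular at the origin of $\cP$.

Let $e''$ be a large positive shift of all the $b_i$. By \eqref{cocycle},
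\[
\Si_\mu(e;e')=\Si_\mu(e+e';e'')^{-1}\,\Si_\mu(e;e'+e'').
\]
The second factor is regular at $0$ by Theorem \ref{shift}(i). By Lemma \ref{bshift}, the denominators of the first factor are products of values at $e+e'$ of the functions $x(\ga)+j$, where $j\ge0$ and $V[\mu+\ga]\ne0$. At $e=0$ these values are positive by \eqref{pos}. \qed

\section{The KZ equations modulo $p$}\label{sec7}

Let $V_1,\dots,V_n$ be modules as in Section \ref{km}, with highest weights $\La^1,\dots,\La^n$. Let $c>0$, $b_i\ge0$ and all $c(\La^s,\al_i)$ be integers. Consider the subspace of $V_1\ox\dots\ox V_n$ of weight $\mu=\sum\La^s-\beta$. Put
\begin{align*}
\Phi(t,z)&=\prod_{a<a'}(t_a-t_{a'})^{c(\al_{\bar a},\al_{\bar a'})}\prod_a t_a^{b_{\bar a}}\prod_{a,s}(t_a-z_s)^{-c(\La^s,\al_{\bar a})},\\
W(t,z)&=\sum_{X=X_1\sqcup\dots\sqcup X_n}\ \bigotimes_{s}W_s\big((t_a-z_s)_{a\in X_s}\big),
\end{align*}
where $W_s$ is the weight function of $V_s$. By \cite{SV1}, the integrals of $\Phi W\,dt$ over cycles solve the trigonometric KZ equations
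\begin{equation}\label{KZ}
\frac{\partial\psi}{\partial z_s}=\Big(c\sum_{r\ne s}\frac{\Omega^{(sr)}-(\La^s,\La^r)}{z_s-z_r}+\frac{b(\beta_s)-c\sum f_\al^{(s)}e_\al}{z_s}\Big)\psi ;
\end{equation}
see \cite{MaV} for the passage from the rational form of the equations. Here $\Omega$ is the Casimir tensor, and $\La^s-\beta_s$ is the weight in the $s$-th factor. The $e_\al,f_\al$ run over dual bases of the positive and negative root spaces, and $e_\al$ acts on the whole tensor product.

Assume that the coefficients of \eqref{KZ} are $p$-integral. Choose a basis of each $(V_s)_p$ consisting of vectors $f_\ba v$. To a tensor product $u$ of such vectors, of weight $\mu$, assign the iterated residue $\psi_u(z)$ of $\Phi W$ in which the variables of the $s$-th word go to $z_s$. It solves \eqref{KZ}, and its coordinates lie in $\Z_{(p)}[z_s^{\pm1},(z_s-z_r)^{-1}]$.

Modulo $p$, write $\Phi W=F/\Pi^p$ with polynomials $F$ and $\Pi$. Residues kill $t$-derivatives and commute with $z$-derivatives. So $\psi_u$ is a linear combination of the $\F_p$-integrals $\int_{[l]_p}F\,dt$ with coefficients in $\F_p(z^p)$. These integrals are the $\F_p$-hypergeometric solutions of \cite{SV2}.

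\begin{thm}\label{kz}
Assume that for every decomposition $\mu=\mu^1+\dots+\mu^n$ into weights of $V_1,\dots,V_n$, and for every $s$, the parameters $b^s_i=b_i-c\sum_{r<s}(\mu^r,\al_i)$ are admissible for $V_s[\mu^s]$. Then the $\psi_u$ form a basis, over $\F_p(z^p)$, of the space of all rational solutions of \eqref{KZ} modulo $p$.
\end{thm}

\begin{proof}
Put $z_s=h^{n-s}$. In $\psi_u$, substitute $t_a=z_s(1-t'_a)$ for the variables of the $s$-th word, and expand in $h$. The leading coefficient of $\Phi$ is, up to sign, the product of the master functions of Section \ref{sec3} in the variables $t'$, with the parameters $b^s$.

The form $W\,dt$ has a finite limit as $h\to0$. By the inequality $\ord_B>0$ of Lemma \ref{A}, a term of $W\,dt$ vanishes in the limit if some $X_r$ contains a variable of a word with $s<r$. So the leading coefficients of the $\psi_u$ form a block triangular matrix with respect to the decompositions of $\mu$. Its diagonal blocks are $\pm\bigotimes_sS_{\mu^s}$, and they are invertible modulo $p$ by Theorem \ref{mainp}.

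Hence the $\psi_u$ form a basis of the weight subspace over $\F_p(z)$. The coordinates of any solution in this basis have zero derivatives, so they lie in $\F_p(z^p)$.
\end{proof}

\end{document}
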